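# Directed Latency: a 157-Approximation and a Constant Integrality Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friggstad, Salavatipour and Svitkina gave an LP-relative O(log n)-approximation for directed latency. The best polynomial-time ratio known today is about 8·10⁷, due to Blauth and Mousavi, and it is not relative to an LP relaxation. We give a deterministic polynomial-time 157-approximation. We prove that the time-indexed LP has integrality gap at most 710, even with arbitrary client weights. We also improve the bound for the original LP of Friggstad, Salavatipour and Svitkina to O(log log n).

## 1. Introduction

An instance of *directed latency* consists of a depot $s$, a set $V$ of $n$ clients, and rational distances $d\ge0$ on $V\cup\{s\}$. The distances satisfy $d(v,v)=0$ and the directed triangle inequality. We seek a Hamiltonian path from $s$ minimizing the sum of the clients' *latencies*, that is, their distances from $s$ along the path. Shortcutting never increases a latency, so it suffices to construct a walk.

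### Previous results

Friggstad, Salavatipour and Svitkina [FSS] proved O(log n) integrality gap bounds for asymmetric path TSP and for directed latency.

For path TSP the gap is now known to be constant [STV, KTV]. Throughout, $\alpha$ is the ratio of a polynomial-time algorithm for asymmetric path TSP relative to its standard LP, which is stated in Section 2. One may take $\alpha=17+\varepsilon$ [TV], $\alpha=15$ [V], or $\alpha=12.27$ [HY, Theorem 1.1]. We use this algorithm as a black box.

For directed latency, the best known results were the following.

- A constant ratio in time $n^{O(\log n)}$, by Friggstad and Swamy [FS].
- A constant ratio in polynomial time, by Blauth and Mousavi [BM]. They put their unoptimized constant at about $8\cdot10^7$ and note that the result is not LP-relative.
- An integrality gap of O(log n) [FSS, Theorem 1.5]. To my knowledge, this remained the best bound for any efficiently solvable relaxation.

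### New results

**Theorem 1.** Directed latency has a deterministic polynomial-time $11(\alpha+2)$-approximation. For $\alpha=12.27$ the ratio is less than **157**.

This also covers a prescribed last client $t$, as in [FSS]: raise all distances out of $t$ to one sufficiently large value.

**Theorem 2.** For arbitrary client weights $c_v\ge0$, the time-indexed LP, in the form stated in [BM], has integrality gap at most $35(\alpha+8)$. For $\alpha=12.27$ this is less than **710**. Weighted directed latency has a polynomial-time approximation with the same ratio.

**Theorem 3.** The latency LP of [FSS] can be rounded in polynomial time with loss **O(log log n)**.

With the published value $\alpha=17+\varepsilon$, the two constants are below 210 and 876.

### Approach and credit

As in [FSS, FS, BM], we build paths of geometrically growing lengths and join them at *hubs*. The difficulty is that the next client may be very far from the current hub. Friggstad and Swamy overcome this by guessing all O(log n) hubs. Blauth and Mousavi observe that cheap backward moves create short cycles, and they enumerate $2^{O(\log n)}$ patterns.

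For Theorem 1, we show that the backward moves can be made noncrossing. The objective then splits into terms involving four hubs each, and dynamic programming finds the hubs. For Theorems 2 and 3, we allow occasional expensive jumps and choose them by rounding a covering problem.

Random geometric offsets and random thresholds are standard in latency algorithms [GK, CS]. Other borrowed ideas are credited where they are used.

## 2. Two tools

Adjoin a sink $\bot$. For a walk *to $v$*, the sink is a copy of $v$. For a *free* walk, distances into $\bot$ are $0$ and distances out of it equal $\max d$. Both choices preserve the triangle inequality.

A *fractional walk* is a unit $s$–$\bot$ flow $z$, possibly containing cycles, together with a *coverage* $F:V\to[0,1]$ such that
$$z(\delta^-(S))\ge F(w)\qquad\text{for all } w\in S\subseteq V .$$
Its cost is $d\cdot z$. These constraints can be separated by minimum cuts.

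For $A\subseteq V$, let $\Lambda(A)$ be the minimum cost of a unit $s$–$\bot$ flow on $A\cup\{s,\bot\}$ with $z(\delta^-(U))\ge1$ for all nonempty $U\subseteq A$. This is the standard path LP. The black box returns an $s$–$\bot$ path with interior $A$ and length at most $\alpha\Lambda(A)$.

Friggstad and Swamy [FS] proved the next lemma with an unspecified constant in place of $\alpha$. Our proof adapts the dual argument of Köhne, Traub and Vygen [KTV].

**Lemma 4.** Let $\frac12<\rho\le1$. If some fractional walk of cost at most $T$ has $F\ge\rho$ on $A$, then the black box returns a path of length at most $\alpha T/(2\rho-1)$.

*Proof.* Write $\Lambda=\Lambda(A)$. We show $T\ge(2\rho-1)\Lambda$.

In an Eulerian digraph, a vertex can be completely split off while preserving all connectivities between the other vertices (Frank and Jackson; see [FSS, Theorem 2.1]). Add a unit return arc $(\bot,s)$, split off $V\setminus A$, and remove the return arc. This gives a unit flow $z$ on $A\cup\{s,\bot\}$ of cost at most $T$, with $z(\delta^-(U))\ge\rho$ for all nonempty $U\subseteq A$.

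The dual of the path LP maximizes $\pi_\bot-\pi_s+|y|$, where $|y|=\sum_Uy_U$, subject to $y\ge0$ and
$$\pi_v-\pi_u+\sum_{U:\,u\notin U,\ v\in U}y_U\le d(u,v)\qquad\text{for all arcs }(u,v).$$
It suffices to find an optimal dual solution with $|y|\le2\Lambda$, because then
$$T\ge\pi_\bot-\pi_s+\rho|y|=\Lambda-(1-\rho)|y|\ge(2\rho-1)\Lambda .$$

Among optimal solutions, first minimize $|y|$, then minimize $\sum y_U|U|$, and then maximize $\sum y_U|U|^2$. Assume $y\neq0$. Its support $\mathcal L$ is laminar: otherwise we could move weight from two crossing sets to their union and intersection. Let $H$ be the digraph of tight arcs. Every $U\in\mathcal L$ has two properties.

*(a) $H[U]$ is strongly connected.* Otherwise split $U$ into nonempty parts $U_1,U_2$ with no tight arc from $U_2$ to $U_1$. Move weight $\varepsilon$ from $U$ to $U_2$, and raise $\pi$ by $\varepsilon$ on $U_1$. The left side of a constraint increases only for arcs from $U_2$ to $U_1$. For small $\varepsilon$ this contradicts the second minimization.

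*(b) $H-U$ contains an $s$–$\bot$ path.* Otherwise let $Q$ be the set reachable from $s$ in $H-U$. Lower $y_U$ by $\varepsilon$, and raise $\pi$ by $\varepsilon$ outside $Q$. The objective is unchanged. The left side increases only for arcs from $Q$ to the complement of $Q\cup U$, and none of these is tight. This contradicts the first minimization.

For $u,v\in U\in\mathcal L$, there is a $u$–$v$ walk in $H[U]$ that enters each member of $\mathcal L$ at most once and enters no member containing $u$. To see this, contract the maximal members properly contained in $U$, take a simple path using (a), and expand it inductively.

Now contract the maximal members of $\mathcal L$ in $H$. By (b) and Menger's theorem, there are two $s$–$\bot$ paths sharing no contracted node. Expand them as above. The resulting walks $P_1,P_2$ together enter each member of $\mathcal L$ at most once. Their arcs are tight, so
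$$0\le d(P_1)+d(P_2)\le2(\pi_\bot-\pi_s)+|y|=2\Lambda-|y|.\qquad\square$$

**Lemma 5.** Let $t_v\ge T^*>0$ and $c_v\ge0$ for $v\in V$. Put $T_j=\theta\,3^{j-1}T^*$ for $j\geq1$, and let $\hat t_v$ be the least $T_j\ge t_v$. For some $\theta\in\{1,1.001,1.002,\dots,3\}$,
$$\sum_vc_v\hat t_v\le1.823\sum_vc_vt_v .$$

*Proof.* If $\log_3\theta$ is uniform on $[0,1)$, then so is $\log_3(\hat t_v/t_v)$. Hence $\mathbb E\hat t_v=(2/\ln3)t_v$. Rounding $\theta$ up to the stated set loses a factor of at most $1.001$. $\square$

We will often use $T_1+\dots+T_j\le\frac32T_j$.

## 3. The approximation algorithm: proof of Theorem 1

The relation $d(u,v)=0$ is transitive, so a solution of value zero can be found by sorting if one exists. Otherwise, guess the length $D>0$ of the longest arc of an optimal path. Let $\tau(w)\le nD$ be the latency of $w$ on that path.

Apply Lemma 5 with $T^*=D/(1000n)$ and $t_w=\max(\tau(w),T^*)$, and guess $\theta$. Let $m=O(\log n)$ be least with $T_m\ge nD$. Let $j^*(w)$ be the least $j\ge1$ with $\tau(w)\le T_j$. Since $D\le\mathrm{OPT}$,
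$$\sum_wT_{j^*(w)}\le1.825\,\mathrm{OPT}.\tag{1}$$
Set $T_\infty=5nT_m$. This will be the penalty for never visiting a client.

### Skeletons

A *skeleton* consists of hubs $v_0=s,v_1,\dots,v_m\in V\cup\{s\}$, not necessarily distinct, and pointers $p(j)\in\{0,\dots,j-1\}$ for $1\le j\le m$. We require:

- **(S1)** $d(v_{j-1},v_j)\le T_j$ and $d(v_{j-1},v_{p(j)})\le2T_j$.
- **(S2)** There are no $j,k$ with $p(j)<p(k)<j<k$.

Put $Z_{-1}=Z_0=\emptyset$, and for $j\ge1$ define
$$Z_j=\{w\in V:d(w,v_j)\le\tfrac32T_j\},\qquad
E_j=\{w\in Z_j\setminus Z_{p(j)-1}:d(v_{p(j)},w)\le T_j\}.$$
The clients in $E_j$ are *eligible* in phase $j$. By (S1), the sets $Z_j$ increase with $j$, and
$$d(v_{j-1},w)\le3T_j\qquad\text{for all }w\in E_j.\tag{2}$$
For $w\in E_j$, let $\nu_j(w)$ be the least $k>j$ with $w\in E_k$, or $\infty$ if there is none.

**Lemma 6.** For fixed $p$, the set $E_j$ and the function $\nu_j$ are determined by the four hubs $v_{p(j)-1},v_{p(j)},v_{j-1},v_j$, where $v_{-1}=s$.

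*Proof.* This is clear for $E_j$. Let $w\in E_j$ and $k>j$. Then $w\in Z_k$, and there are three cases.

- If $p(k)>j$, then $w\in Z_{p(k)-1}$, so $w\notin E_k$.
- If $p(k)=j$, then $w\in E_k$ exactly when $w\notin Z_{j-1}$ and $d(v_j,w)\le T_k$.
- If $p(k)<j$, then $p(k)\le p(j)$ by (S2). Hence $w\notin Z_{p(k)-1}$. Also $d(v_{p(k)},w)\le T_1+\dots+T_j\le T_k$. So $w\in E_k$. $\square$

Define
$$g_j=\max\sum_{w\in E_j}\bigl(T_{\nu_j(w)}-T_j\bigr)F_j(w),$$
where $F_j$ ranges over the coverages of fractional walks to $v_j$ of cost at most $T_j$. This is a polynomial-time solvable LP. Put $g_j=-\infty$ if it is infeasible. The *value* of the skeleton is $\Psi=nT_\infty-\sum_jg_j$.

Suppose $w$ is eligible in phases $j_1<\dots<j_r$, where $r\geq 0$, and put $j_{r+1}=\infty$. Telescoping shows that, for optimal coverages $F_j$, we have $\Psi=\sum_w\psi(w)$, where
$$\psi(w)=T_{j_1}+\sum_{i=1}^r\bigl(T_{j_{i+1}}-T_{j_i}\bigr)\bigl(1-F_{j_i}(w)\bigr).\tag{3}$$
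For any other feasible coverages, $\sum_w\psi(w)$ is an upper bound on $\Psi$.

**Lemma 7.** A skeleton of minimum value can be found in polynomial time.

*Proof.* By (S2), $p(j)$ lies in the chain $j-1,\ p(j-1),\ p(p(j-1)),\dots,0$. View this chain as a stack. Then $p$ is encoded by $m$ pushes and at most $m$ pops. So there are at most $4^m=n^{O(1)}$ choices of $p$, and we enumerate them.

Fix $p$ and introduce variables $\sigma_j=(v_{j-1},v_j)$ for $0\le j\le m$. Each has at most $(n+1)^2$ values. Consistency between the variables involves only pairs $\sigma_{j-1},\sigma_j$. By Lemma 6, $g_j$ and condition (S1) for $j$ involve only $\sigma_{p(j)},\sigma_j$.

By (S2), the graph with edges $\{j-1,j\}$ and $\{p(j),j\}$ is outerplanar. It therefore has treewidth at most two. Standard dynamic programming on a tree decomposition maximizes $\sum_jg_j$, using tables of size $O(n^6)$. $\square$

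**Lemma 8.** Some skeleton has $\Psi\le\sum_wT_{j^*(w)}$.

*Proof.* For $j\ge1$, let $v_j$ be the last vertex of the optimal path with latency at most $T_j$. Let $S_j=\{w:j^*(w)=j\}$. Then $d(v_i,v_j)\le T_j$ for $i\le j$, and $S_j\subseteq Z_j$.

We define $p(j)$ inductively. Let $i$ be the least index in $\{1,\dots,j-2\}$ with $Z_i\cap S_j\ne\emptyset$. If there is none, let $i=j-1$. In both cases,
$$S_j\cap Z_{i-1}=\emptyset\qquad\text{and}\qquad d(v_{j-1},v_i)\le\tfrac76T_j .$$
In the first case the distance bound follows by going through a client of $Z_i\cap S_j$, at cost at most $T_j+\frac32T_{j-2}$. Now set
$$p(j)=\min\bigl(\{i\}\cup\{p(k):i<k<j\}\bigr).$$

For (S2), we need $p(h)\ge p(j)$ whenever $p(j)<h<j$. If $h>i$, this holds by definition. If $h\le i$, then $p(j)=p(k)$ for some $k$ with $h<k<j$, and it holds by induction.

For (S1), the case $p(j)=i$ is done. If $p(j)=p(k)$ with $i<k<j$, then
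$$d(v_{j-1},v_{p(j)})\le d(v_{j-1},v_i)+d(v_i,v_{k-1})+d(v_{k-1},v_{p(k)})\le\left(\tfrac76+\tfrac19+\tfrac23\right)T_j<2T_j .$$

The hub $v_{p(j)}$ precedes all of $S_j$ on the optimal path, and $S_j$ avoids $Z_{p(j)-1}$. Hence $S_j\subseteq E_j$.

Use the optimal path up to $v_j$ as the $j$th fractional walk. Then $F_j(w)=1$ for all $j\ge j^*(w)$. Since $w$ is eligible in phase $j^*(w)$, formula (3) gives $\psi(w)\le T_{j^*(w)}$. $\square$

### Rounding

Take a minimum-value skeleton and its optimal coverages $F_j$. For $\rho\in(\frac12,1]$, put
$$A_j=\{w\in E_j:F_j(w)\ge\rho\},\qquad C(\rho)=\frac{\alpha}{2\rho-1}+3 .$$
Lemma 4 gives a path from $s$ through $A_j$ to $v_j$. Replace its initial vertex by $v_{j-1}$. By (2) and (S1), the resulting walk has length at most $C(\rho)T_j$. Concatenate these walks for $j=1,\dots,m$.

Let $J_\rho(w)$ be the first $j$ with $w\in A_j$, or $\infty$ if there is none. Let $G(\rho)=\sum_wT_{J_\rho(w)}$. If $G(\rho)<T_\infty$, the walk visits every client and has total latency at most $\frac32C(\rho)G(\rho)$.

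In the notation of (3),
$$T_{J_\rho(w)}\le T_{j_1}+\sum_{i=1}^r\bigl(T_{j_{i+1}}-T_{j_i}\bigr)\mathbf 1[F_{j_i}(w)<\rho].$$
Integrating and summing over $w$ gives $\int_{1/2}^1G(\rho)\,d\rho\le\Psi$. Jensen's inequality for the density $2y$ on $[0,1]$, whose mean is $2/3$, gives
$$\int_{1/2}^1\frac{d\rho}{C(\rho)}=\frac14\int_0^1\frac{2y\,dy}{\alpha+3y}\ge\frac1{4(\alpha+2)} .$$
So some $\rho$ satisfies $C(\rho)G(\rho)\le4(\alpha+2)\Psi$. Rounding $\rho$ up to the nearest of the values $F_j(w)$ and $1$ preserves $G$ and does not increase $C$. We therefore need to try only polynomially many thresholds.

For this $\rho$, Lemma 8 and $C(\rho)\ge\alpha+3$ give $G(\rho)\le4\Psi\le4nT_m<T_\infty$. So every client is visited. By (1), the total latency is at most
$$6(\alpha+2)\Psi\le10.95(\alpha+2)\,\mathrm{OPT}.$$
Returning the best feasible solution over all guesses proves Theorem 1. $\blacksquare$

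## 4. A stitching lemma

Call numbers $r_w\ge0$, for $w$ in a set $W$, *admissible* if
$$\min\{d(u,w),d(w,u)\}\le\max\{r_u,r_w\}\qquad\text{for all }u,w\in W.$$
The next proof follows the quasi-kernel argument of Chvátal and Lovász [CL].

**Lemma 9.** For admissible $r$, one can compute a linear order on $W$ such that $d(u,w)\le r_u+r_w$ whenever $u\preceq w$.

*Proof.* Scan $W$ in order of nondecreasing $r$. Mark $w$ unless some already marked $k$ has $d(k,w)\le r_w$. Let $u$ be the last marked vertex. Every other marked $k$ has $d(k,u)>r_u\ge r_k$, so $d(u,k)\le r_u$. Hence $d(u,w)\le r_u+r_w$ for all $w\in W$. Put $u$ first and recurse. $\square$

**Lemma 10 (stitching).** Fix $\gamma>0$, and let $r$ be admissible on $W$. For $j=1,\dots,m$, let $h_j$ be a vertex, let $N_j,T_j\ge0$, and let $Y_j\ge0$ be a finitely supported random variable. Suppose each $w\in W$ has an interval $I_w\subseteq\{1,\dots,m\}$ such that $r_w\le T_j$ for all $j\in I_w$ and
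$$\sum_{j\in I_w}\Pr[Y_j\ge d(h_j,w)]\ge\gamma .$$
Then one can compute in polynomial time radii $R_j\ge0$ with
$$\sum_jN_jR_j\le\frac4\gamma\sum_jN_j\,\mathbb EY_j ,$$
such that every $w\in W$ has $d(h_j,w)\le R_j+2T_j$ for some $j\in I_w$.

The proof reduces to hitting three-sided rectangles, a type of problem also treated by quasi-uniform sampling [CGKS]. We give a direct argument with factor 4.

*Proof.* List $W$ as $w_1\prec w_2\prec\cdots$ using Lemma 9. Define
$$e_{ij}=\min\{d(h_j,w_k):k\le i,\ j\in I_{w_k}\},$$
with $\min\emptyset=\infty$. This is nonincreasing in $i$. If $j\in I_{w_i}$, Lemma 9 gives $d(h_j,w_i)\le e_{ij}+2T_j$. So it suffices that each $i$ has some $j\in I_{w_i}$ with $R_j\ge e_{ij}$.

*A tree of intervals.* Identify index $j$ with $[j-1,j)$. Let $\mu_i$ be the measure on $[0,m)$ with density $\Pr[Y_j\ge e_{ij}]$ on $[j-1,j)$. Then $\mu_1\le\mu_2\le\cdots$ and $\mu_i(I_{w_i})\ge\gamma$.

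Maintain a partition of $[0,m)$ into half-open intervals, called blocks, starting with a single block. In stage $i=1,2,\dots$, while some block has $\mu_i$-mass at least $\gamma/2$, split it into two blocks of equal $\mu_i$-mass. These two blocks are *born* in stage $i$, and each has $\mu_i$-mass at least $\gamma/4$. The total mass never exceeds $m$, so there are $O(m/\gamma)$ splits.

All blocks ever created form a binary tree. After stage $i$, every current block has $\mu_i$-mass below $\gamma/2$. Thus $I_{w_i}$ meets at least three current blocks. It therefore contains a whole non-root block born in some stage $i'\le i$.

*Covering the tree.* A pair $(\xi,y)$ with $\xi\in[j-1,j)$ and $y$ in the support of $Y_j$ has cost $N_jy$. It *covers* a non-root block $B$ born in stage $i$ if $\xi\in B$ and $y\ge e_{ij}$. Only $j$, $y$ and the leaf containing $\xi$ matter, so there are polynomially many types of pairs.

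Birth stages are nondecreasing down the tree. Hence the blocks covered by one pair form a downward path. Identifying each block with the arc from its parent shows that the covering matrix is a network matrix. It is therefore totally unimodular.

On each $[j-1,j)$, weight the pairs by $4/\gamma$ times the product of Lebesgue measure and the law of $Y_j$. A block $B$ born in stage $i$ receives weight $(4/\gamma)\mu_i(B)\ge1$. This is a fractional cover of cost $(4/\gamma)\sum_jN_j\mathbb EY_j$. Linear programming gives an integral cover of no greater cost.

Let $R_j$ be the largest $y$ among the chosen pairs with $\xi\in[j-1,j)$, or $0$ if there is none. The block found inside $I_{w_i}$ is covered, so $R_j\ge e_{i'j}\ge e_{ij}$ for some $j\in I_{w_i}$. $\square$

## 5. The time-indexed LP: proof of Theorem 2

As usual for this LP, distances between distinct points are positive integers. Fix a horizon $H\ge n\max d$. The time-expanded graph has a source $(s,0)$, nodes $(v,t)$ for $v\in V$ and $1\le t\le H$, and a sink. It has an arc from $(u,t)$ to $(v,t')$ when $t<t'$ and $d(u,v)\le t'-t$. Every node also has an arc to the sink.

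The LP asks for a unit source–sink flow $f$. Let $x_{v,t}$ be the flow into $(v,t)$. The LP minimizes $\sum_vc_v\sum_tt\,x_{v,t}$ subject to $\sum_tx_{v,t}=1$ for every client $v$, and
$$f(\delta^-(S))\ge\sum_{t'\le t}x_{v,t'}\tag{4}$$
for all $v,t$ and all node sets $S\supseteq\{v\}\times\{1,\dots,t\}$ that omit the source. This is the relaxation of [BM] before any guessing, with weights added and the endpoint left free.

### Profiles

A *profile* gives each client $v$ a finitely supported random variable $\tau_v\ge1$. Only the individual distributions matter. For all clients $u,w$ and all $T\ge0$, we require:

- **(P1)** Some free fractional walk of cost at most $T$ has coverage $F(v)=\Pr[\tau_v\le T]$.
- **(P2)** If $d(u,w)>T$ and $d(w,u)>T$, then $\Pr[\tau_u\le T]+\Pr[\tau_w\le T]\le1$.
- **(P3)** $\Pr[T\le\tau_w<d(u,w)]\le\Pr[\tau_u\ge T]$.

**Lemma 11.** For every feasible LP solution, $\Pr[\tau_v=t]=x_{v,t}$ defines a profile.

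*Proof.* The graph is acyclic, so $f$ decomposes into a distribution over source–sink paths. Truncate these paths at time $T$, forget the times, and append $\bot$. Applying (4) to product sets $S\times\{1,\dots,\lfloor T\rfloor\}$ gives (P1).

For a nonempty interval $I$ of times, let $K(v,I)$ be the set of nodes lying on a path, possibly trivial, between two nodes of $\{v\}\times I$. Apply (4) to $K(v,I)\cup\{(v,t):t<\min I\}$. This gives
$$f\bigl(\delta^-(K(v,I))\bigr)+\Pr[\tau_v<\min I]\ge\Pr[\tau_v\le\max I].$$
No path can leave $K(v,I)$ and re-enter it. So the random path meets $K(v,I)$ with probability at least $\Pr[\tau_v\in I]$.

Suppose no path joins $\{u\}\times I$ and $\{w\}\times I'$ in either direction. Then no path meets both $K(u,I)$ and $K(w,I')$, and so
$$\Pr[\tau_u\in I]+\Pr[\tau_w\in I']\le1 .$$
This also holds if either interval is empty. Taking $I=I'=[1,T]$ gives (P2). Taking $I=[1,T)$ and $I'=[T,d(u,w))$ gives (P3). $\square$

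**Proposition 12.** Given a profile with means $\ell(v)=\mathbb E\tau_v$, one can find in polynomial time a path of weighted latency at most $34.2(\alpha+8)\sum_vc_v\ell(v)$.

*Proof.* Choose the $T_j$ by Lemma 5 with $t_v=5\ell(v)$ and $T^*=1$. Let $r_v$ be the least $t$ with $\Pr[\tau_v\le t]\ge\frac7{10}$. Define
$$A_j=\{v:r_v\le T_j\},\qquad B_j=\{v:\ell(v)\le T_j/5\}.$$
Markov's inequality gives $B_j\subseteq A_j$. Let $m$ be least with $B_m=V$.

*Hubs.* By (P2), $r$ is admissible. Order the clients by Lemma 9, and put $s$ before all of them. For $w\in A_j$, the flow in (P1) contains an $s$–$w$ flow of value $\frac7{10}$, so $d(s,w)\le2T_j$. Consequently,
$$d(u,w)\le2T_j\qquad\text{whenever }u\preceq w\text{ and }u,w\in A_j\cup\{s\}.\tag{5}$$
Let $u_0=s$, and let $u_j$ be the last element of $B_j\cup\{s\}$. Then $u_0\preceq u_1\preceq\cdots$. Put $Y_j=\tau_{u_j}$, where $\tau_s=0$. Thus $\mathbb EY_j\le T_j/5$.

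*Windows.* For a client $w$, let $b=b(w)$ be the first index with $w\in B_b$. Let $a$ be the first index with $w\in A_a$ and $w\preceq u_a$. Then $a\le b$. For every $j\in I_w:=\{a,\dots,b\}$, we have $w\in A_j$ and $w\preceq u_j$.

Write $D_j=d(u_{j-1},w)$. Call $w$ *hard* if $D_j>6T_j$ for all $j\in I_w$. We claim that every hard client satisfies
$$\sum_{j\in I_w}\Pr[Y_j\ge D_j]\ge\tfrac1{15}.\tag{6}$$

Since $D_a>2T_a$, (5) implies $w\prec u_{a-1}$. Thus $a\ge2$, and all hubs from $u_{a-1}$ onward are clients. By the minimality of $a$, we have $w\notin A_{a-1}$. Using this fact, (P3) with $T$ just above $T_{a-1}$, and Markov's inequality, we obtain
$$\begin{aligned}
\Pr[\tau_w\le T_{a-1}]&<\tfrac7{10},\\
\Pr[T_{a-1}<\tau_w<D_a]&\le\Pr[Y_{a-1}>T_{a-1}]\le\tfrac15,\\
\Pr[\tau_w\ge D_b]&\le\ell(w)/(6T_b)\le\tfrac1{30}.
\end{aligned}$$
Hence $\Pr[D_a\le\tau_w<D_b]\ge\frac1{15}$.

The intervals $[D_j,D_{j+1})$ for $a\le j<b$, some possibly empty, cover $[D_a,D_b)$. Since $D_{j+1}=d(u_j,w)$, property (P3) gives
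$$\Pr[D_j\le\tau_w<D_{j+1}]\le\Pr[Y_j\ge D_j].$$
Summing over $j$ proves (6).

*The walk.* Apply Lemma 10 to the hard clients with $h_j=u_{j-1}$, $\gamma=\frac1{15}$ and $N_j=\sum_{w\in V:\,b(w)\ge j}c_w$. The resulting radii satisfy $\sum_jN_jR_j\le12\sum_jN_jT_j$. Define
$$W_j=\{w\in A_j:\ w\preceq u_j,\ d(u_{j-1},w)\le R_j+6T_j\}.$$
Every client $w$ belongs to some $W_j$ with $j\le b(w)$. For hard clients this follows from Lemma 10, and for the others it holds by definition.

By (P1) and Lemma 4, we can find a path on $W_j$ of length at most $\frac52\alpha T_j$. In phase $j$, go from $u_{j-1}$ to the first client of this path, follow the path, and then go to $u_j$. If $W_j$ is empty, go directly to $u_j$. By (5), the phase has length at most $R_j+(\frac52\alpha+8)T_j$.

Phase $j$ delays clients of total weight at most $N_j$. The weighted latency is therefore at most
$$\left(\tfrac52\alpha+20\right)\sum_jN_jT_j\le\tfrac52(\alpha+8)\cdot\tfrac32\sum_wc_wT_{b(w)}\le\tfrac{15}4(\alpha+8)\cdot1.823\cdot5\sum_wc_w\ell(w).$$
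The coefficient is below $34.2(\alpha+8)$. $\square$

Lemma 11 and Proposition 12 prove the integrality gap bound.

For a running time polynomial in the binary input size, we optimize directly over profiles supported on the powers of $1.01$ in $[1,1.01H]$. It suffices to impose (P1)–(P3) at these values of $T$. This is an LP with polynomially many variables and a minimum-cut separation oracle.

Rounding the latencies of an optimal path up to this grid gives a feasible profile. Properties (P1) and (P2) are immediate. For (P3), if $\tau_u<T\le\tau_w$, then $u$ precedes $w$ on the path, so $\tau_w\ge d(u,w)$. Thus this LP has value at most $1.01\,\mathrm{OPT}$.

To allow zero distances, scale the data to integers, multiply $d$ by a sufficiently large integer of polynomial bit length, and add $1$ to every distance between distinct points. The loss is absorbed by the slack in $34.2\cdot1.01<35$. $\blacksquare$

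## 6. The original LP: proof of Theorem 3

The LP of [FSS, Section 6] has a prescribed last client $t$ and minimizes $\sum_v\ell(v)$. Its ordering variables $x_{uw}\ge0$ satisfy $x_{uw}+x_{wu}=1$ and $x_{sw}=x_{ut}=1$ for distinct indices. Set $x_{vv}=1$. We use two further properties, valid for every client $v$.

- **(F1)** There is a unit $s$–$v$ flow $f^v$ of cost at most $\ell(v)$ with $f^v(\delta^-(S))\ge x_{wv}$ for all $w\in S\subseteq V$.
- **(F2)** $d(u,w)(x_{wv}-x_{wu})\le\ell(v)$ for all $u,w$.

Property (F1) is part of the LP. For distinct $u,w,v$, property (F2) is [FSS, Lemma 6.4]. It is trivial when $u\in\{v,w\}$. For $w=v\ne u$ it reads
$$x_{uv}\,d(u,v)\le\ell(v).\tag{7}$$
This holds because, by (F1) and flow conservation, every $u$–$v$ cut has $f^v$-capacity at least $x_{uv}$.

If all $\ell(v)$ are zero, apply Lemma 4 to $f^t$. Otherwise raise each $\ell(v)$ to at least $\max_w\ell(w)/n$, which at most doubles the objective. Put
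$$L_j=2^{j-1}\min_v\ell(v),\qquad B_j=\{v:\ell(v)\le L_j\}.$$
Then $B_m=V$ for some $m=O(\log n)$. Let $b(w)$ be the first index $b$ with $w\in B_b$.

By (7), the constant $2L_j$ is admissible on $B_j$. Lemma 9 therefore gives a hub $u_j\in B_j$ with $d(w,u_j)\le4L_j$ for all $w\in B_j$. With $u_0=s$, we have $d(u_{j-1},u_j)\le4L_j$ for all $j$. Call $w$ *near* if $d(u_{b(w)},w)\le6L_{b(w)}$, and *far* otherwise.

**Near clients.** The matrix with off-diagonal entries $x_{wv}-\frac12$ and zero diagonal is skew-symmetric. By the minimax theorem, there is a distribution $q$ on $B_j$ with $\sum_vq_vx_{wv}\ge\frac12$ for all $w\in B_j$.

Work in the metric $d'=\min(d,10L_j)$. Close each $f^v$ with a unit arc $(v,s)$, and sum these circulations with weights $2q_v$. Adding a unit arc $(s,\bot)$ gives a free fractional walk of $d'$-cost at most $22L_j$ with coverage $1$ on $B_j$.

On the near clients with $b(w)=j$, we have $d'=d$, since any two are joined through $u_j$ at cost at most $10L_j$. Lemma 4 gives a path on them of length $O(L_j)$. Joining its ends to $u_j$ gives a closed walk $C_j$ of length $O(L_j)$.

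**Far clients.** Let $A_j=\{w\in V:x_{wu_j}\ge\frac23\}$. For a far client $w$ with $b=b(w)$, inequality (7) gives $x_{wu_b}>\frac56$. Let $I_w=\{a(w),\dots,b\}$ be the maximal interval ending at $b$ throughout which $w\in A_j$. Since $x_{wu_0}=0$,
$$\sum_{j\in I_w}\bigl(x_{wu_j}-x_{wu_{j-1}}\bigr)>\tfrac16 .$$
By (F2), the $j$th term is at most $\min(1,L_j/D_j)$, where $D_j=d(u_{j-1},w)$.

Put $\kappa=\lceil\log_2(12m)\rceil=O(\log\log n)$. The terms with $D_j>2^\kappa L_j$ sum to at most $\frac1{12}$. Let $Y_j$ equal $2^kL_j$ with probability $2^{-k}$ for $k=1,\dots,\kappa$, and $0$ otherwise. Then $\mathbb EY_j=\kappa L_j$. Whenever $D_j\le2^\kappa L_j$, we have $\Pr[Y_j\ge D_j]\ge\frac12\min(1,L_j/D_j)$. Therefore
$$\sum_{j\in I_w}\Pr[Y_j\ge D_j]\ge\tfrac1{24}.$$

The numbers $r_w=6L_{a(w)}$ are admissible on the far clients. Indeed, name two of them $u,w$ so that $x_{wu}\le\frac12$. Then (F2) with $v=u_{a(w)}$ gives $d(u,w)\le6L_{a(w)}$.

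Apply Lemma 10 to the far clients with $h_j=u_{j-1}$, $T_j=6L_j$, $\gamma=\frac1{24}$ and $N_j=|\{w\in V:b(w)\ge j\}|$.

**The walk.** In phase $j$, go from $u_{j-1}$ through
$$\{w\in A_j:d(u_{j-1},w)\le R_j+12L_j\}$$
to $u_j$, using Lemma 4 for $f^{u_j}$ with $\rho=\frac23$. Then traverse $C_j$. The phase has length $R_j+O(L_j)$, and every client $w$ is visited by the end of phase $b(w)$. The total latency is at most
$$\sum_jN_j\bigl(R_j+O(L_j)\bigr)=O(\kappa)\sum_jN_jL_j=O(\log\log n)\sum_v\ell(v).$$

Finally, shortcut the walk and move $t$ to the end. By (7), the new last arc has length at most $\ell(t)$. So this at most doubles the total latency and adds $\ell(t)$. $\blacksquare$

Whether this particular LP also has constant integrality gap remains open.
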